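\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{Theo}{Theorem}
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Lemma}[Theo]{Lemma}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\bl}{\bar\lambda}

\begin{document}
\title{Limit laws for the time to absorption\\ in general $\Lambda$-coalescents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give necessary and sufficient conditions on $\Lambda$ for the absorption time of
the $\Lambda$-coalescent to obey a law of large numbers, to obey a central limit
theorem, to converge in distribution after centering alone, and to have bounded
variance. We also find the order of its mean for every $\Lambda$. No dust component,
regular variation or moment condition is assumed. This proves a conjecture of
Kersting and Wakolbinger and answers a question of H\'enard. The proofs use matching
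bounds on exponential moments, one from the block-counting process and one from the
fixation line.\\[2pt]
{\em AMS 2020 subject classification:} 60J90 (primary), 60J27, 60F05 (secondary)\\
{\em Keywords:} coalescents, time to absorption, law of large numbers, central limit
theorem, fixation line
\end{abstract}

\section{Introduction and main results}

When is the age of the most recent common ancestor of a large sample nearly
deterministic, and how does it fluctuate? We study these questions for the
$\Lambda$-coalescents of Pitman \cite{Pi} and Sagitov \cite{Sa}. Given a finite
non-zero measure $\Lambda$ on $[0,1]$, any $k\ge2$ out of $b$ blocks merge at rate
\[ \lambda_{b,k}=\int p^k(1-p)^{b-k}\,\frac{\Lambda(dp)}{p^2}\ . \]
Write $N_n(t)$ for the number of blocks at time $t$ when there are $n$ initially, and
$\tau_n$ for the {\em absorption time}, at which $N_n$ reaches 1. An atom of $\Lambda$
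at 0 or 1 keeps $\E\tau_n$ bounded, and then $\tau_n$ increases in law to a finite
limit. So we assume throughout that $\Lambda(\{0,1\})=0$.

Let $\lambda$ be the image of $p^{-2}\Lambda(dp)$ under $p\mapsto x=-\log(1-p)$. The
letters $p$ and $x$ are always related in this way. Put
\[ \bl(a):=\lambda([a,\infty))\ ,\qquad \mu:=\int x\,\lambda(dx)\ ,\qquad
\sigma^2:=\int x^2\,\lambda(dx)\ . \]
Kersting and Wakolbinger \cite{KW} proved that $\tau_n/\log n\to1/\mu$ in probability
(for the mean see Herriger and M\"ohle \cite{HM}), and that $\tau_n$ is asymptotically
normal if $\mu<\infty$ and $\sigma^2<\infty$. Earlier, Gnedin, Iksanov and Marynych
\cite{GIM} had found normal, stable and Mittag-Leffler limits under the condition
$\int p^{-1}\log\frac1p\,\Lambda(dp)<\infty$. These distributional results require a
dust component, that is $\int p^{-1}\Lambda(dp)<\infty$. Without dust we have
$\mu=\infty$, and the law of large numbers of \cite{KW} says only that
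$\tau_n=o_P(\log n)$. More is known for the Bolthausen-Sznitman coalescent, where
$\tau_n-\log\log n$ has a Gumbel limit (Goldschmidt and Martin \cite{GM}).

Our results are expressed through the functions
\[ r_y(p):=\frac{1-(1-p)^{e^y}}{e^y}\ ,\quad
v(y):=\int\big(x\wedge(y\vee1)-r_y(p)\big)\,\lambda(dx)\ ,\quad
h(y):=\int_0^y\frac{du}{v(u)} \]
of $y\ge0$. The function $v$ is finite, positive, continuous and non-decreasing, with
limit $\mu$. It plays the role of the speed of $\log N_n$ at level $y$. Set
\[ b_n:=h(\log n)\ ,\qquad
t_n:=b_n-\sup_{0<a\le\log n}\Big(h(a)-\frac1{\bl(a)}\Big)^+ . \]

\begin{Theo}\label{order}
For every $\Lambda$ there is a $C<\infty$ such that $t_n/C\le\E\tau_n\le Ct_n$ for all
$n\ge2$.
\end{Theo}

The supremum accounts for the possibility that the last $e^a$ blocks are removed by
one huge merger. We shall see that $\E\tau_n\to\infty$ if and only if
$h(\infty)=\infty$, which is thus a form of Schweinsberg's criterion \cite{Schw} for
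staying infinite.

\begin{Theo}\label{LLN}
There are constants $a_n>0$ with $\tau_n/a_n\to1$ in probability if and only if
\begin{equation}\tag{L}\label{L}
h(y)\to\infty\quad\text{and}\quad h(y)\bl(y)\to0\qquad\text{as }y\to\infty\ .
\end{equation}
In that case $\tau_n/b_n\to1$ in $L^r$ for every $r<\infty$.
\end{Theo}

The second half of \eqref{L} says that a merger with $p\ge1-1/n$ is unlikely to occur
before time $b_n$. It holds whenever $\int|\log(1-p)|\,\Lambda(dp)<\infty$, because
$h(y)=O(y)$.

We come to fluctuations. The first result removes the assumption $\mu<\infty$ from the
central limit theorem of \cite{KW}. Note that $\sigma^2<\infty$ restricts $\Lambda$
only near 1.

\begin{Theo}\label{CLT}
Assume $\sigma^2<\infty$ and let $s_n^2:=\sigma^2\int_0^{\log n}v(y)^{-3}\,dy$. If
$s_n\to\infty$, then
\[ \frac{\tau_n-b_n}{s_n}\ \stackrel d\to\ N(0,1)\ . \]
Otherwise $\tau_n-b_n$ converges in distribution to a non-degenerate limit.
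\end{Theo}

For $\mu<\infty$ we have $s_n^2\sim\sigma^2\mu^{-3}\log n$, and $b_n$ differs from the
centering in \cite{KW} by a convergent sequence.

To dispense with $\sigma^2<\infty$ as well, we need a finer centering. Let
$q_0:=\Lambda([0,1])$ and
\begin{equation}\label{psi}
\psi(y,k):=\int\Big(1-e^{-kx}\big(1+kr_y(p)\big)\Big)\,\lambda(dx)\ ,\qquad
y\ge0,\ 0\le k\le1\ .
\end{equation}
For $0<q\le q_0$ the equation $\psi(y,k)=q$ has a unique root $k=\kappa_q(y)$, see
Sec.~2. Define
\[ G_q(y):=\int_0^y\kappa_q(u)\,du\ ,\qquad c_n(s):=s\,G_{1/s}(\log n)\ . \]
If $h(\infty)=\infty$, let $z_s:=h^{-1}(s)$ and define finite measures on $[0,\infty)$ by
\[ \rho_{n,s}(B):=\int_{z_s}^{z_s\vee\log n}\!\int\Big(\frac x{sv(y)}\wedge1\Big)^2\,
1_B\Big(\frac x{sv(y)}\Big)\,\lambda(dx)\,\frac{dy}{v(y)}\ . \]
Finally put $F_\theta(u):=e^{-\theta u}-1+\theta(1-e^{-u})$, and let
$\tilde F_\theta(u):=F_\theta(u)/(u\wedge1)^2$, extended continuously to $[0,\infty]$.

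\begin{Theo}\label{laws}
{\em (a)} Assume \eqref{L} and let $s_n\to\infty$. Then $(\tau_n-a_n)/s_n$ converges in
distribution for some constants $a_n$ if and only if $\rho_{n,s_n}$ converges weakly to
a finite measure $\rho$ on $[0,\infty)$. In that case
\[ \frac{\tau_n-c_n(s_n)}{s_n}\ \stackrel d\to\ W\ ,\qquad\text{where }\
\log\E e^{\theta W}=\int\tilde F_\theta\,d\rho\ ,\quad\theta>0\ . \]
{\em (b)} For arbitrary $\Lambda$, there are constants $a_n$ and $s_n>0$ with
$(\tau_n-a_n)/s_n\stackrel d\to N(0,1)$ if and only if \eqref{L} holds and
$\rho_{n,s_n}\to\delta_0$ weakly for some sequence $s_n\to\infty$. One may then take
this sequence and $a_n=c_n(s_n)-s_n/2$.
\end{Theo}

The limits in (a) are infinitely divisible, and the condition in (b) is an analogue of
Feller's condition for sums of independent variables. The last theorem treats
fluctuations of order one. Its second part answers a question of H\'enard
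\cite[Remark 2.2]{He}. Let
\[ \phi(c):=\int\Big(\frac xc\wedge1\Big)^2\lambda(dx)\ ,\qquad J(y,x):=h(y+x)-h(y)\ . \]

\begin{Theo}\label{tight}
{\em (a)} For every $\Lambda$ the following are equivalent: $\tau_n-a_n$ is tight for
some constants $a_n$; $\tau_n-a_n$ has a non-degenerate limit in distribution for some
constants $a_n$; and
\begin{equation}\tag{T}\label{T}
\int_0^\infty\phi(v(y))\,\frac{dy}{v(y)}<\infty\ .
\end{equation}
If \eqref{T} holds and $h(\infty)=\infty$, one may take $a_n=c_n(s)$ for any large
fixed $s$.

{\em (b)} The sequence $\Var\tau_n$ has a finite limit if
\begin{equation}\tag{V}\label{V}
\int_0^\infty\!\!\int J(y,x)^2\,\lambda(dx)\,\frac{dy}{v(y)}<\infty\ ,
\end{equation}
and it tends to infinity otherwise.
\end{Theo}

One regime is not classified here. If $h(\infty)=\infty$ and \eqref{L} fails, we obtain
the order of $\tau_n$ and rule out a law of large numbers and a normal limit, but we do
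not determine the limit laws of $\tau_n/t_n$.

\paragraph{Example.} Let $\Lambda(dp)=(1+\log\frac1p)^{-\gamma}\,dp$ with
$0<\gamma\le1$, the range left open in \cite{KW}. Here $\sigma^2<\infty$. Splitting the
integral at $p=e^{-y}$ gives $v(y)=\int_0^y(1+u)^{-\gamma}du+O(1)$. By
Theorem~\ref{LLN},
\[ \frac{\tau_n}{(\log n)^\gamma}\to\frac{1-\gamma}\gamma\qquad\text{for }0<\gamma<1\ . \]
This proves the conjecture in \cite{KW} that $\tau_n$ has order $(\log n)^\gamma$. For
$\gamma=1$ we get $\tau_n\sim\log n/\log\log n$ in probability. Theorem \ref{CLT} shows
a transition at $\gamma=2/3$. For $\gamma<2/3$ the variables $\tau_n-b_n$ converge in
distribution. For $\gamma\ge2/3$ they are asymptotically normal, with
\[ \frac{s_n^2}{\sigma^2}\sim\begin{cases}
\frac1{27}\log\log n&\text{if }\gamma=2/3,\\[2pt]
\frac{(1-\gamma)^3}{3\gamma-2}(\log n)^{3\gamma-2}&\text{if }2/3<\gamma<1,\\[2pt]
\log n/(\log\log n)^3&\text{if }\gamma=1.\end{cases} \]
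Now let $\gamma<1$ and change $\Lambda$ near 1 so that $\bl(x)\sim x^{-\alpha}$ with
$0<\alpha<2$. Then \eqref{L} holds iff $\gamma<\alpha$, and \eqref{T} holds iff
$\gamma<\alpha/(1+\alpha)$. In between, Theorem \ref{laws} gives an $\alpha$-stable
limit with $s_n^\alpha=\int_0^{\log n}v(y)^{-1-\alpha}dy$. \qed

\medskip
We close this section with the method. The proofs in \cite{KW} use the approximation of
$\log N_n$ by a drifted subordinator from \cite{KSW}, which needs dust. Our speed $v$ is
modelled on their drift, and on the rate of decrease used in \cite{Schw,BBL,DK}. Instead
of approximating paths, we show that under \eqref{L}
\begin{equation}\label{master}
\sup_{n\ge2}\big|\log\E e^{q\tau_n}-G_q(\log n)\big|\to0\qquad\text{as }q\downarrow0\ .
\end{equation}
The upper bound comes from $N_n$. The lower bound comes from the fixation line, the dual
process studied by H\'enard \cite{He} and by Gaiser and M\"ohle \cite{GaM}. After a shift
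of the state by one unit, Jensen's inequality leads to the same function $\psi$ for both
processes. For Beta-coalescents with dust, V\'echambre \cite{Ve} identified the limit of
$\log\E e^{q\tau_n}/\log n$ for fixed $q$ as an inverse Laplace exponent, and $\kappa_q$
is a level-dependent counterpart of this. Sec.~2 contains the exponential bounds, Sec.~3
the asymptotics of $\kappa_q$, and Sec.~4 the proofs of the theorems.

\section{Exponential moments and the fixation line}

The letter $C$ denotes positive constants whose value may change from line to line. From
$r_y(p)=\int_0^p(1-u)^{e^y-1}du$ we see that $r_y$ is non-increasing in $y$, that
$r_0(p)=p$, and that $0\le p-r_y(p)\le e^yp^2/2$. Thus $v(y)=g(y)+m(y\vee1)$ with the
finite non-decreasing functions
\[ g(y):=\int(p-r_y(p))\,\lambda(dx)\ge0\ ,\qquad
m(a):=\int(x\wedge a-p)\,\lambda(dx)=m(1)+\int_1^a\bl(u)\,du\ , \]
where $a\ge1$ and $m(1)>0$. The function $h$ is concave, and
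\begin{equation}\label{hv}
y/v(y)\le h(y)\le y/v(0)\ .
\end{equation}
The integrand in \eqref{psi} vanishes at $k=0$, is strictly increasing in $k$ and
non-decreasing in $y$, and equals $p-r_y+pr_y$ at $k=1$. So $\psi$ is finite and
continuous, with $\psi(y,1)\ge\psi(0,1)=q_0$. Hence $\kappa_q(y)\in(0,1]$ is well defined
and non-increasing in $y$, the function $G_q$ is concave, and $\kappa_q(0)\to0$ as $q\to0$.

At rate $p^{-2}\Lambda(dp)$, mark each positive integer independently with probability
$p$. At such an event the block-counting process moves from $b$ to $U+1_{\{U<b\}}$, where
$U$ is the number of unmarked integers in $\{1,\dots,b\}$. The {\em fixation line} $L$
moves from $i$ to $i+(B-1)^+$, where $B$ is the number of marked integers preceding the
$i$-th unmarked one. Both updates are monotone in the state. We use the following duality
\cite[Lemmas 2.1 and 2.3]{He}.
\begin{quote}
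For $1\le i\le n$, the time at which $N_n$ enters $\{1,\dots,i\}$ has the same law as the
time at which $L$, started from $i$, first reaches a state $\ge n$.
\end{quote}
From now on $L_0=1$ and $T_n:=\inf\{t:L_t\ge n\}$, so that $T_n\stackrel d=\tau_n$.

We also use a standard consequence of Kac's moment formula \cite{FP}. If
$A=\int_0^\infty a(X_t)\,dt$ for a Markov chain $X$ and a function $a\ge0$, and if $A$ has
mean at most $\alpha$ from every accessible state, then $\E A^r\le r!\,\alpha^r$ for
$r\in\mathbb N$. By monotonicity this applies to $\tau_n$ with $\alpha=\E\tau_n$. Together
with the Paley-Zygmund inequality it gives
\begin{equation}\label{kac}
\E e^{q\tau_n}\le\frac1{1-q\E\tau_n}\ \text{ if }0<q\E\tau_n<1\ ,\qquad
\P\big(\tau_n\ge\tfrac12\E\tau_n\big)\ge\tfrac18\ .
\end{equation}
Since $\tau_2$ is exponential with parameter $q_0$, monotonicity also gives
\begin{equation}\label{tail}
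\P(\tau_n>t+u)\ge e^{-q_0u}\,\P(\tau_n>t)\ ,\qquad n\ge2,\ t\in\mathbb R,\ u\ge0\ .
\end{equation}

Put $M:=N_n-1$ and $K:=L+1$. Let $M'$ and $K'$ be their states after an event with
parameter $p$, starting from the state $j=e^y$. Then
\[ \E M'=(j+1)(1-p)-(1-p)^{j+1}\ ,\qquad \E K'=\frac{j-1}{1-p}+(1-p)^{j-1}\ , \]
which can be written as
\begin{equation}\label{means}
\E M'=je^{-x}(1+r_y(p))\ ,\qquad \E K'=je^{x}(1-r_y(p))\ .
\end{equation}

\begin{Prop}\label{exp}
Let $0<q\le q_0$, $n\ge2$ and $f(j):=\exp G_q(\log j)$.

{\em (a)} $\P(\tau_n>t)\le f(n)e^{-qt}$ for all $t\ge0$.

{\em (b)} The process $X_t:=e^{qt}/f(K_t)$, stopped at $T_n$, is a submartingale, and
$\E e^{q\tau_n}\ge2^{-\kappa_q(0)}f(n)$.

{\em (c)} If $\ell\ge1$ satisfies $\lambda_{\ell+1,\ell+1}<q$ and $q\E\tau_\ell<1$, then
\[ \E e^{q\tau_n}\le\frac{f(n)}{(1-\lambda_{\ell+1,\ell+1}/q)(1-q\E\tau_\ell)}\ . \]
\end{Prop}

\begin{proof}
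Set $f(0):=0$. Let $j=e^y\ge1$ be a state and $k=\kappa_q(y)$. Concavity of $G_q$ gives
$f(j')\le f(j)(j'/j)^k$ for all integers $j'\ge0$. By Jensen's inequality and
\eqref{means},
\begin{align*}
\E(M'/j)^k&\le e^{-kx}(1+r_y)^k\le e^{-kx}(1+kr_y)\ ,\\
\E(K'/j)^{-k}&\ge e^{-kx}(1-r_y)^{-k}\ge e^{-kx}(1+kr_y)\ .
\end{align*}
Integrating with respect to $\lambda$ and using $\psi(y,k)=q$, we find for the generators
of $M$ and $K$ that
\begin{equation}\label{gen}
\mathcal A_Mf(j)\le-qf(j)\ ,\qquad \mathcal A_K(1/f)(j)\ge-q/f(j)\ .
\end{equation}

(a) The process $e^{qt}f(M_t)$ is a supermartingale, and $f(M_t)\ge1$ on $\{\tau_n>t\}$.

(b) The first claim follows from \eqref{gen}. For the second we may assume
$\E e^{qT_n}<\infty$. Dominated convergence then gives
$1/f(2)\le\E X_{T_n}\le\E e^{qT_n}/f(n)$, and $f(2)\le2^{\kappa_q(0)}$.

(c) Let $S$ be the first time at which $N_n\le\ell$, and let $\tilde f:=f+1_{\{0\}}\ge1$.
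The chain $M$ jumps from $j$ to 0 at rate $\lambda_{j+1,j+1}$, which decreases in $j$. So
$\mathcal A_M\tilde f(j)\le-q\tilde f(j)+\lambda_{\ell+1,\ell+1}$ for $j\ge\ell$. By
Dynkin's formula,
\[ \E e^{q(S\wedge t)}\le f(n)+\lambda_{\ell+1,\ell+1}\,\E\int_0^{S\wedge t}e^{qu}\,du
\le f(n)+\frac{\lambda_{\ell+1,\ell+1}}q\,\E e^{q(S\wedge t)}\ . \]
Rearrange and let $t\to\infty$. The strong Markov property and monotonicity give
$\E e^{q\tau_n}\le\E e^{qS}\,\E e^{q\tau_\ell}$, and \eqref{kac} bounds the last factor.
\end{proof}

\section{Asymptotics of the exponent}

Let $\chi(k):=\int(1-e^{-kx}-kp)\,\lambda(dx)$ and $\psi^*(y,k):=kg(y)+\chi(k)$.

\begin{Lemma}\label{bounds}
There are constants $c_1>0$ and $C<\infty$ with the following properties.

{\em (a)} $0\le\psi(y,k)-\psi^*(y,k)\le Cke^{-y}v(y)$.

{\em (b)} $\psi(y,k)\le Ckv(y)+\bl(y)$ for $y\ge1$.

{\em (c)} $\psi(y,k)\ge c_1k\,(g(y)+m(1/k))$ for $0<k\le1/2$. In particular,
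\begin{equation}\label{kappaup}
\kappa_q(y)\le\frac q{c_1v(y)}\qquad\text{whenever }\ q\,\frac{y\vee2}{v(y)}\le c_1\ .
\end{equation}
\end{Lemma}

\begin{proof}
(a) The difference equals $k\int r_y(1-e^{-kx})\,d\lambda\le k\int pr_y\,d\lambda$. For
$b=e^y\le2$ the last integral is at most $q_0$. For $b\ge2$, concavity of the integrand
below gives
\[ p-r_y=\int_0^p\big(1-(1-u)^{b-1}\big)du\ge\frac p2\big(1-(1-p)^{b-1}\big)
\ge\frac{b\,pr_y}4\ . \]
So $\int pr_y\,d\lambda\le4e^{-y}g(y)$.

(b) Combine (a) with $1-e^{-kx}\le k(x\wedge y)+1_{\{x\ge y\}}$.

(c) The integrand of $\chi$ is strictly concave in $k$ and vanishes at $k=0$ and $k=1$.
Hence it is non-negative, and $\chi(k)/k\ge2\chi(1/2)>0$ for $k\le1/2$. Restricting the
integral to $x\ge1$ and using $1-e^{-u}\ge(u\wedge1)/2$, we also get
$\chi(k)/k\ge m(1/k)/2-C$. The two bounds together give $\chi(k)/k\ge c_1m(1/k)$ with some
$c_1\in(0,1]$. For \eqref{kappaup}, take $k=q/(c_1v(y))\le1/(y\vee2)$, so that
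$\psi(y,k)\ge c_1kv(y)=q$.
\end{proof}

In the rest of this section we assume \eqref{L} and fix $\theta>0$. The function $\phi$ is
non-increasing, $\bl\le\phi$, and $\phi(\delta c)\le\delta^{-2}\phi(c)$ for $\delta\le1$.
Since $\phi(y)=2y^{-2}\int_0^yu\bl(u)\,du$ and $h(y)/y$ is non-increasing,
\begin{equation}\label{hphi}
h(y)\phi(y)\le\frac Cy+\frac2y\int_1^yh(u)\bl(u)\,du\to0\qquad\text{as }y\to\infty\ .
\end{equation}

\begin{Lemma}\label{local}
Let $y,s\to\infty$ along any sequence for which $s=O(h(y))$ and $h(y)\phi(sv(y))=O(1)$.
Put $c:=sv(y)$. Then $\kappa_{\theta/s}(y)\sim\theta/c$, and
\[ \kappa_{\theta/s}(y)-\theta\kappa_{1/s}(y)=\frac1{v(y)}
\Big(\int F_\theta(x/c)\,\lambda(dx)+o(\phi(c))\Big)+O(e^{-y}/s)\ . \]
\end{Lemma}

\begin{proof}
(i) We first show that
\begin{equation}\label{two}
c\,\phi(c)=o(v(y))\ ,\qquad m(c)-m(y)=o(v(y))\ .
\end{equation}
Let $0<\delta<1$. If $s\le\delta h(y)$, then $s\phi(c)\le C\delta$. Otherwise
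$c\ge\delta y$ by \eqref{hv}, and $s\phi(c)\le C\delta^{-2}h(y)\phi(y)\to0$. Thus
$s\phi(c)\to0$, which is the first claim.

If $c\ge y$, then $0\le m(c)-m(y)\le c\bl(y)\le Cv(y)h(y)\bl(y)=o(v(y))$. If $c<y$, we
split $\int_c^y\bl$ at $\delta y$ and obtain
\[ 0\le m(y)-m(c)\le\delta y\phi(c)+y\phi(\delta y)
\le v(y)h(y)\big(\delta\phi(c)+\delta^{-2}\phi(y)\big)\le(C\delta+o(1))\,v(y)\ . \]
This proves the second claim.

(ii) Let $kc$ stay in a compact subset of $(0,\infty)$. Then both $(1-e^{-kx})/k$ and
$xe^{-kx}$ differ from $x\wedge c$ by at most $Cc\,(\frac xc\wedge1)^2$. So both
$\psi^*(y,k)/k$ and $\partial_k\psi^*(y,k)$ equal $g(y)+m(c)+O(c\phi(c))$. By \eqref{two}
and Lemma \ref{bounds}(a),
\[ \psi(y,k)\sim kv(y)\ ,\qquad\partial_k\psi^*(y,k)\sim v(y)\ , \]
uniformly in such $k$. The first relation gives $\kappa_{\theta/s}(y)\sim\theta/c$.

(iii) Let $k=\kappa_{1/s}(y)$ and $k'=\kappa_{\theta/s}(y)$. From
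$\psi(y,k')=\theta\psi(y,k)$ and Lemma \ref{bounds}(a),
\begin{align*}
\psi^*(y,k')-\psi^*(y,\theta k)&=\theta\psi^*(y,k)-\psi^*(y,\theta k)+O(e^{-y}/s)\\
&=\int F_\theta(kx)\,\lambda(dx)+O(e^{-y}/s)\ .
\end{align*}
By the mean value theorem the left-hand side is $(k'-\theta k)v(y)(1+o(1))$. Moreover
$|F_\theta(u)|+|uF_\theta'(u)|\le C(u\wedge1)^2$ and $kc\to1$. So the last integral equals
$\int F_\theta(x/c)\,\lambda(dx)+o(\phi(c))$, and it is $O(\phi(c))$. The claim follows.
\end{proof}

The total mass of $\rho_{n,s}$ is
\[ \Phi_n(s):=\int_s^{s\vee b_n}\phi(sv(z_t))\,dt\ . \]
By \eqref{hv} and \eqref{hphi},
\begin{equation}\label{start}
s\,\phi(sv(z_s))\le s\,\phi(z_s)\to0\qquad\text{as }s\to\infty\ .
\end{equation}

\begin{Prop}\label{global}
Let $s\to\infty$. Then
\begin{equation}\label{initial}
\int_0^{z_s}\Big|\kappa_{\theta/s}(y)-\frac\theta{sv(y)}\Big|\,dy\to0\ .
\end{equation}
If $n\ge2$ depends on $s$ in such a way that $\Phi_n(s)$ stays bounded, then
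$sv(y)\kappa_{1/s}(y)\to1$ uniformly in $z_s\le y\le\log n$, and
\[ G_{\theta/s}(\log n)-\theta G_{1/s}(\log n)=\int\tilde F_\theta\,d\rho_{n,s}+o(1)\ . \]
\end{Prop}

\begin{proof}
Let $\delta>0$ be small. For $y\le z_{\delta s}$ we have $(y\vee2)/v(y)\le\delta s+C$, so
\eqref{kappaup} applies with $q=\theta/s$ once $s$ is large. These $y$ contribute at most
$C\delta$ to \eqref{initial}. For $z_{\delta s}\le y\le z_s$ we have $s\le h(y)/\delta$ and
$sv(y)\ge y$. By \eqref{hphi}, Lemma \ref{local} applies. Since it holds along every
sequence, it holds uniformly in these $y$, which therefore contribute $o(1)$. This proves
\eqref{initial}.

For $z_s\le y\le\log n$ we have $s\le h(y)$ and, by monotonicity,
\[ h(y)\phi(sv(y))\le\Phi_n(s)+s\,\phi(sv(z_s))=O(1)\ . \]
So Lemma \ref{local} holds uniformly in this range too. Integrate it over the range, and
use \eqref{initial}, for both $\theta$ and 1, on $[0,z_s\wedge\log n]$.
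\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{order}]
We have $t_n=t(\log n)$, where
\begin{equation}\label{tdef}
t(y):=\inf_{0<a\le y}\Big\{h(a)\wedge\frac1{\bl(a)}+h(y)-h(a)\Big\}\le h(y)\ .
\end{equation}
For each $a\le y$ we have $t(y)\ge\min\{h(y)-h(a),\,h(a),\,1/\bl(a)\}$. Hence
$\inf_{n\ge2}t_n>0$, and $t(y)\to\infty$ if and only if $h(y)\to\infty$.

(i) For the upper bound, choose $a$ such that the bracket in \eqref{tdef}, with $y=\log n$,
is at most $2t_n$. If $a<2$ or $h(a)\le1/\bl(a)$, then $b_n\le Ct_n$, and we reset $a:=0$.
Otherwise $a\ge2$ and $1/\bl(a)+b_n-h(a)\le2t_n$, and then
$v(a)\ge m(a)\ge a\bl(a)/2\ge a/(4t_n)$. Since $y/v(y)\le a/v(a)+h(y)-h(a)$ for $y\ge a$,
in both cases
\[ b_n-h(a)\le Ct_n\ ,\qquad (y\vee2)/v(y)\le Ct_n\quad\text{for }a\le y\le\log n\ . \]
Take $q=\eta/t_n$ with a small constant $\eta>0$. Then \eqref{kappaup} gives
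$\int_a^{\log n}\kappa_q\le C$. If $a\ge2$, Lemma \ref{bounds}(c) gives
$\psi(y,1/a)\ge c_1m(a)/a\ge q$ for all $y$, so $\int_0^a\kappa_q\le1$. Thus
$G_q(\log n)\le C$, and Proposition \ref{exp}(a) yields $\E\tau_n\le Ct_n$.

(ii) For the lower bound we may assume that $t_n$ is large, because $\E\tau_n\ge1/q_0$. Let
$q=4/t_n$ and $a=\inf\{y\ge1:\bl(y)\le q/2\}$. As $t_n\le1/\bl(\log n)$, we have
$a\le\log n$. We claim that $b_n-h(a)\ge t_n/2$. For $a=1$ this follows from $b_n\ge t_n$.
For $a>1$ left-continuity gives $\bl(a)\ge q/2$, and the claim follows from \eqref{tdef}.

By Lemma \ref{bounds}(b), $\kappa_q(y)\ge q/(2Cv(y))$ for $y>a$. Hence
$G_q(\log n)\ge1/C$. Since $\kappa_q(0)$ is small, Proposition \ref{exp}(b) shows that
$\E e^{q\tau_n}$ exceeds a constant larger than 1. By \eqref{kac}, $q\E\tau_n$ is bounded
away from 0.
\end{proof}

\begin{proof}[Proof of \eqref{master}]
Assume \eqref{L}. The lower bound is Proposition \ref{exp}(b). By Theorem \ref{order} we
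have $\E\tau_n\to\infty$ and $\E\tau_n\le Cb_n\le2Ch(\frac12\log n)=O(\log n)$. Also
\[ \lambda_{n,n}\le\bl(\tfrac12\log n)+q_0(1-n^{-1/2})^{n-2}\ , \]
so $\lambda_{n,n}\E\tau_n\to0$. Given $0<\varepsilon<1$, let $\ell$ be the largest integer
with $q\E\tau_\ell\le\varepsilon$. As $q\to0$ we have $\ell\to\infty$ and
$\lambda_{\ell+1,\ell+1}/q\le\lambda_{\ell+1,\ell+1}\E\tau_{\ell+1}/\varepsilon\to0$. Apply
Proposition \ref{exp}(c) and let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LLN}]
Assume \eqref{L}. By \eqref{master} and by \eqref{initial} with $s=b_n$, we have
$\E e^{\theta\tau_n/b_n}\to e^\theta$ for all $\theta>0$. This implies $\tau_n/b_n\to1$ in
every $L^r$.

Conversely, let $\tau_n/a_n\to1$ in probability. By \eqref{tail} we have $a_n\to\infty$, so
$\E\tau_n\to\infty$ and $t(y)\to\infty$. By \eqref{kac} we have $\E\tau_n=O(a_n)$. From any
state $2\le b\le n$ all blocks merge at rate $\lambda_{b,b}\ge\lambda_{n,n}$, whence
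\[ \P(\tau_n\le a_n/2)\ge1-e^{-\lambda_{n,n}a_n/2}\ . \]
So $a_n\lambda_{n,n}\to0$. Since $\lambda_{n,n}\ge(1-1/n)^n\,\bl(\log n)\ge\bl(\log n)/4$,
Theorem \ref{order} gives $t_n\bl(\log n)\to0$. The function
\[ R(y):=h(y)-t(y)=\sup_{a\le y}\big(h(a)-1/\bl(a)\big)^+ \]
is non-decreasing, so $t(y)\le t_n+C$ for $\log n\le y<\log(n+1)$. Thus $t(y)\bl(y)\to0$.

Choose $a_0$ such that $1/\bl(a)\ge t(a)+1$ for $a\ge a_0$. For these $a$ we have
$h(a)-1/\bl(a)\le R(a)-1$. Therefore $R(y)\le\max\{R(a_0),R(y)-1\}$ for $y\ge a_0$, which
forces $R(y)=R(a_0)$. Hence $h=t+O(1)$, and \eqref{L} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{laws}]
(i) Assume \eqref{L} and write $W_{n,s}:=(\tau_n-c_n(s))/s$. If $s\to\infty$ and
$\Phi_n(s)$ stays bounded, then \eqref{master} and Proposition \ref{global} give
\begin{equation}\label{mgf}
\log\E e^{\theta W_{n,s}}=\int\tilde F_\theta\,d\rho_{n,s}+o(1)\ ,\qquad\theta>0\ .
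\end{equation}
Suppose in addition that $\rho_{n,s}\to\rho$ weakly on the compact space $[0,\infty]$. By
\eqref{mgf}, $e^{\theta W_{n,s}}$ is eventually uniformly integrable for each $\theta$. By
uniqueness of Laplace transforms, $W_{n,s}$ converges in law to a variable $W$ with values
in $[-\infty,\infty)$ and $\log\E e^{\theta W}=\int\tilde F_\theta\,d\rho$. Letting
$\theta\to0$, and differentiating twice, we obtain
\[ \P(W>-\infty)=e^{-\rho(\{\infty\})}>0\ ,\qquad
\frac{d^2}{d\theta^2}\log\E e^{\theta W}
=\int_{[0,\infty)}e^{-\theta u}(u\vee1)^2\rho(du)\ . \]
So $\rho$ is determined by the law of $W$ modulo translations, and $W$ is constant only if
$\rho=0$. In particular, the condition in (a) is sufficient.

(ii) Let $(\tau_n-a_n)/s_n\stackrel d\to V$. We claim that $\Phi_n(s_n)$ is bounded. If not,
pass to a subsequence on which it tends to infinity. As $\Phi_n$ is continuous and vanishes
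on $[b_n,\infty)$, there are $s_n'>s_n$ with $\Phi_n(s_n')=1$. Then
\[ \Phi_n(s_n)\le(s_n'/s_n)^2+s_n'\,\phi(s_nv(z_{s_n}))\ , \]
and \eqref{start} forces $s_n'/s_n\to\infty$. Hence $(\tau_n-a_n)/s_n'\to0$ in probability,
and every limit in law of $W_{n,s_n'}$ in $[-\infty,\infty]$ is constant. This contradicts
(i), because every limit of $\rho_{n,s_n'}$ on $[0,\infty]$ has mass 1.

Now let $\rho$ be a subsequential limit of $\rho_{n,s_n}$ on $[0,\infty]$. The
corresponding $W$ has the law of $V+d$ for a constant $d\in[-\infty,\infty]$. As $W$ is
finite with positive probability, $d$ is finite. So $\rho(\{\infty\})=0$, and $\rho$ is
determined by $V$. This proves (a).

(iii) For $\rho=\delta_0$ the law of $W$ is $N(-\frac12,1)$, so the condition in (b) is
sufficient. Conversely, let $(\tau_n-a_n)/s_n\stackrel d\to N(0,1)$. Since $\tau_n\ge0$, we
have $a_n/s_n\to\infty$. So $\tau_n/a_n\to1$ in probability, and \eqref{L} holds. If $s_n$
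had a bounded subsequence, \eqref{tail} would give an exponential lower bound for the normal
tail. Hence $s_n\to\infty$, and (a) together with (i) gives $\rho_{n,s_n}\to\delta_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tight}]
If $h(\infty)<\infty$, then \eqref{T} and \eqref{V} hold, and by Theorem \ref{order} and
\eqref{kac} the $T_n$ increase to a limit with all moments finite. By \eqref{tail}, a limit
of $\tau_n-a_n$ is never degenerate. So we may assume $h(\infty)=\infty$. Then \eqref{T}
reads $\int_0^\infty\phi(v(z_t))\,dt<\infty$.

(i) {\em Tightness implies \eqref{T}.} Let $\tau_n-a_n$ be tight. By Theorem \ref{order} and
\eqref{kac} we have $a_n\to\infty$. So $\tau_n/a_n\to1$ in probability, and \eqref{L} holds.
If \eqref{T} fails, then $\Phi_n(s)\to\infty$ for each fixed $s\ge1$. Hence
$\Phi_n(s_n)\to\infty$ for some $s_n\to\infty$. As $(\tau_n-a_n)/s_n\to0$, this contradicts
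Theorem \ref{laws}(a).

(ii) {\em \eqref{T} implies convergence.} The function $\phi(v(z_t))$ is non-increasing and
integrable, so it is $o(1/t)$. Since $z_{t+1}\ge v(z_t)$, we get
$\bl(z_{t+1})\le\phi(v(z_t))=o(1/t)$, which is \eqref{L}. Also $\sup_n\Phi_n(s)\to0$ as
$s\to\infty$. By \eqref{mgf},
\begin{equation}\label{conc}
\sup_n\P(|\tau_n-c_n(s)|>s)\to0\qquad\text{as }s\to\infty\ .
\end{equation}
Let $q=1/s$ with $s$ so large that, by \eqref{master}, $\E e^{qT_n}\le2f(n)$ for all $n$.
Here $f$ and $X$ are as in Proposition \ref{exp}. We have $T_n\to\infty$ a.s.,
$X_{t\wedge T_n}\le e^{qt}$ and $\E X_{t\wedge T_n}\le\E X_{T_n}\le2$. So $X$ is an
$L^1$-bounded submartingale and has an a.s.\ limit $X_\infty<\infty$. Since
$K_{T_n-}\le n<K_{T_n}$,
\[ X_{T_n}\le e^{qT_n}/f(n)\le X_{T_n-}\ . \]
Therefore $T_n-c_n(s)\to s\log X_\infty\in[-\infty,\infty)$ a.s.

Let $A_s$ be the event that this limit is finite. By \eqref{conc}, $\P(A_s)\to1$. For large
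$s$ and $s'$ the events $A_s$ and $A_{s'}$ intersect with positive probability, so the
deterministic sequence $c_n(s)-c_n(s')$ has a finite limit. Hence $A_s=A_{s'}$ a.s., and
$\P(A_s)=1$ for all large $s$. This proves (a).

(iii) {\em Preparations for (b).} Under \eqref{T}, fix a large $s=1/q$ and put $H:=sG_q$, so
that $c_n(s)=H(\log n)$. Proposition \ref{global} gives $\frac12\le H'(y)v(y)\le2$ for
$y\ge z_s$, and thus
\begin{equation}\label{Hh}
1/C\le H'(y)/h'(y)\le C\qquad\text{for all }y\ge0\ .
\end{equation}
Let $Z:=\log K$. Then $\{Z_t\le y\}=\{t<T_{\lfloor e^y\rfloor}\}$. Let $\xi=\log(K'/j)$ be
the increment of $Z$ at an event with parameter $p$, when $K$ is in state $j\ge2$. We claim
\begin{equation}\label{xi}
\E\big[((\xi-x)^+)^2\big]\le p^2\ ,\qquad\P(\xi\ge x-\log4)\ge1/2\ .
\end{equation}
The first bound follows from $(\xi-x)^+\le(1-p)(B-1)^+/j$ and
$\E[B(B-1)]=j(j-1)p^2/(1-p)^2$. For the second, $\xi<x-\log4$ requires at least $j-1$
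unmarked integers below $j/(4(1-p))$. By Markov's inequality this has probability at most
$j/(4(j-1))\le1/2$.

(iv) {\em \eqref{V} implies convergence of the variance.} As
$J(z_t,x)\wedge1\ge(x/v(z_{t+1}))\wedge1$, condition \eqref{V} implies \eqref{T}. The latter
implies $\int_0^\infty v^{-3}<\infty$, because $\phi(c)\ge c^{-2}/C$ for $c\ge v(0)$. So the
non-increasing function
\[ Q(y):=\int J(y,x)^2\lambda(dx)+v(y)^{-2} \]
satisfies $\int Q\,dh<\infty$. By Theorem \ref{order}, the expected time that $Z$ spends in
$[0,y]$ is at most $Ch(y)$. Hence $A:=\int_0^\infty Q(Z_t)\,dt$ has
$\E A\le C\int Q\,dh<\infty$. The mean of $A$ is smaller from higher initial states, so
$\E A^2<\infty$ by Kac's formula.

Let $\Delta:=H(y+\xi)-H(y)$, where $y=\log j$. By \eqref{Hh} we have
$\Delta\le C(J(y,x)+(\xi-x)^+/v(y))$, so \eqref{xi} gives
$\int\E\Delta^2\,d\lambda\le CQ(y)$. By \eqref{gen} we have
$\int\E(1-e^{-q\Delta})\,d\lambda\le q$, and therefore
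$\int\E\Delta\,d\lambda\le1+CQ(y)$. It follows that
\[ H(Z_t)-t\le H(Z_0)+Y_t+CA \]
with a martingale $Y$ satisfying $\E Y_t^2\le C\,\E A$. Since
$c_n(s)-T_n\le H(Z_{T_n})-T_n$, Doob's inequality shows that $\sup_n(c_n(s)-T_n)^+$ is square
integrable. Also $\E e^{q(T_n-c_n(s))}\le2$. So $(T_n-c_n(s))^2$ is uniformly integrable, and
$\Var\tau_n$ converges by (ii).

(v) {\em For $i\le n$ we have $\Var\tau_i\le54\Var\tau_n$.} Write $e_j:=\E\tau_j$ and
$w^2:=\Var\tau_n$. The Doob martingale of $\tau_n$ is
\begin{equation}\label{doob}
t\wedge\tau_n+e_{N_n(t)}\ .
\end{equation}
Let $2w<r\le e_n$ and $t=e_n-r$. With probability at least $3/4$ this martingale is within
$2w$ of $e_n$ at time $t$, and then $\tau_n>t$ and $|e_{N_n(t)}-r|\le2w$. With probability at
least $1/2$ the conditional variance of $\tau_n$ at time $t$ is at most $2w^2$. So there is a
state $j$ with $|e_j-r|\le2w$ and $\Var\tau_j\le2w^2$.

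Apply this with $r=e_i\pm3w$, taking $j=n$ or $j=1$ if $r$ is out of range. We get
$j_-\le i\le j_+$ with $|e_{j_\pm}-e_i|\le5w$ and $\Var\tau_{j_\pm}\le2w^2$. The claim follows
from $T_{j_-}\le T_i\le T_{j_+}$.

(vi) {\em If $\Var\tau_n\not\to\infty$, then \eqref{V} holds.} By (v) there is a $w$ with
$\Var\tau_n\le w^2$ for all $n$. Then $\tau_n-e_n$ is tight. So \eqref{T} and \eqref{L} hold,
and $e_n=H(\log n)+O(1)$.

For $i\le n$, let $u_n(i)$ be the expected time for $L$ to get from $i$ to a state $\ge n$. By
duality it is also the expected time for $N_n$ to enter $\{1,\dots,i\}$. Stop the martingale
\eqref{doob} at this entrance time. Its largest jump has expected modulus at most $w$, and
therefore
\[ 0\le u_n(i)-(e_n-e_i)\le w\ . \]
Thus, when $L$ jumps from $i$ to $i'\le n$, the Doob martingale of $T_n$ makes a jump of
modulus at least $e_{i'}-e_i-w$. The expected sum of its squared jumps is at most $w^2$.
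Letting $n\to\infty$ and using \eqref{Hh}, we find a $C$ with
\[ \E\sum_t\Big(\big(h(Z_t)-h(Z_{t-})-C\big)^+\Big)^2<\infty\ . \]
Pass to the compensator, and use \eqref{xi} and the Lipschitz continuity of $h$. With a larger
$C$ this gives
\[ \int_0^\infty\E\,Q_1(Z_t)\,dt<\infty\ ,\qquad
Q_1(y):=\int\big((J(y,x)-C)^+\big)^2\lambda(dx)\ . \]
The function $Q_1$ is non-increasing, and $\P(Z_t\le z_{2t})\to1$ by Theorem \ref{LLN}. So
$\int_{y_0}^\infty Q_1\,dh<\infty$ for some $y_0$. The inequalities
$J(0,x)\le J(y,x)+h(y)$ and $J(0,x)\le x/v(0)$ then show that $Q_1(0)<\infty$, whence
$\int_0^\infty Q_1\,dh<\infty$. Finally $\int(J(y,x)\wedge1)^2\lambda(dx)\le\phi(v(y))$, which
is $dh$-integrable by \eqref{T}. Together these two bounds give \eqref{V}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CLT}]
If $h(\infty)<\infty$, then $b_n$ and $s_n$ converge, and so does the law of $\tau_n$. Let
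$h(\infty)=\infty$. Then \eqref{L} holds, because $\bl(y)=O(y^{-2})$.

Put $d(y):=\int(x-(y\vee1))^+\lambda(dx)$ and $\epsilon(y):=d(y)+e^{-y}$. Since
$\sigma^2<\infty$, both functions are bounded and integrable on $[0,\infty)$. As $k\to0$,
uniformly in $y$,
\[ \psi^*(y,k)=k\big(v(y)+d(y)\big)-(1+o(1))\,\sigma^2k^2/2\ . \]
Take $k=\kappa_q(y)\le\kappa_q(0)$ and let $q\to0$. By Lemma \ref{bounds}(a),
\[ q=kv(y)\big(1+\vartheta\epsilon(y)\big)-(1+o(1))\,\sigma^2k^2/2\qquad
\text{with }0\le\vartheta\le C\ . \]
This gives first $k\le2q/v(y)$, next $k=(q/v(y))(1+O(q+\epsilon(y)))$, and finally, uniformly
in $y$,
\begin{equation}\label{expand}
\kappa_q(y)=\frac q{v(y)}+(1+o(1))\frac{\sigma^2q^2}{2v(y)^3}+O(q\epsilon(y))\ .
\end{equation}
If $s_n\to\infty$, integrate \eqref{expand} over $[0,\log n]$ with $q=\theta/s_n$. By
\eqref{master} we obtain $\E e^{\theta(\tau_n-b_n)/s_n}\to e^{\theta^2/2}$ for all $\theta>0$,
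which is the normal limit.

If $s_n$ is bounded, then \eqref{T} holds, since $\phi(c)\le\sigma^2/c^2$. By
Theorem~\ref{tight}(a), $\tau_n-c_n(s)$ has a non-degenerate limit for large fixed $s$. By
\eqref{expand} the function $s\kappa_{1/s}-1/v$ is integrable on $[0,\infty)$, so $c_n(s)-b_n$
converges.
\end{proof}

\end{document}
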